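\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\Mb}{\overline{M}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\GW}{\mathsf{GW}}

\title[Relative invariants from a fixed root stack]{Higher genus relative Gromov--Witten invariants from a root stack of any fixed order}
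\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a smooth divisor in a smooth projective variety $X$. Tseng and You recovered the relative Gromov--Witten invariants of $(X,D)$ as constant terms of polynomials whose values at large integers $r$ are invariants of the root stacks $X_{D,r}$. We show that $r$ need not be large and need not vary. For each fixed $r\geq2$, every relative cycle, of any genus, degree and contact orders, is a universal finite combination of tautological cycles of $X_{D,r}$. So is every other coefficient of the polynomials. This is false for $r=1$. Conversely, the relative theory determines the theory of $X_{D,r}$ once one negative contact order is allowed. For a simple normal crossings divisor, the square root stack determines the theories of all strata. The main step is a closed formula, in all genera, for the virtual class of $D$ in terms of that of $X_{D,r}$.
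\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety and $D\subset X$ a smooth divisor. Curves with prescribed tangency along $D$ can be counted by relative stable maps, or by twisted stable maps to a root stack. The second method depends on the order $r$ of the root, and the usual comparisons between the two counts let $r$ tend to infinity. This paper compares them with $r$ fixed. Chow groups and cohomology have rational coefficients.

\subsection{Relative Gromov--Witten Invariants}

Fix a genus $g$, a degree $d\in H_2(X,\mathbb Z)$, and positive integers $\vec k=(k_1,\ldots,k_m)$ whose sum $|\vec k|$ is $D\cdot d$. Let $\Mb_{g,\vec k,n,d}(X,D)$ be the space of relative stable maps with contact orders $\vec k$ and $n$ interior markings \cite{Li}. It maps to
\[
\bM_{g,m,n,d}=\Mb_{g,m+n,d}(X)\times_{X^m}D^m.
\]
The pushforward of its virtual class is the \emph{relative cycle}
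\[
\Rel_{g,\vec k,n,d}\in A_*(\bM_{g,m,n,d}).
\]
Relative descendant invariants are the integrals of $\prod_i\psi_i^{a_i}\ev_i^*\gamma_i$ over this cycle, where $\gamma_i\in H^*(D)$ for $i\leq m$ and $\gamma_i\in H^*(X)$ for $i>m$.

\subsection{Orbifold Gromov--Witten Invariants}

Let $X_{D,r}$ be the $r$-th root stack of $X$ along $D$ \cite{Cadman}. It has $r-1$ twisted sectors, each with coarse space $D$. Given integers $k_1,\ldots,k_m$ not divisible by $r$, consider twisted stable maps with $m$ markings of ages $k_i/r$ modulo $\mathbb Z$ and $n$ untwisted markings. We use the moduli spaces of \cite{AGV}, in which the marking gerbes are not trivialized. The pushforward of the virtual class is the \emph{orbifold cycle}
\[
\Orb^r_{g,\vec k,n,d}\in A_*(\bM_{g,m,n,d}),
\]
and orbifold descendant invariants are integrals over it as before.

\subsection{Relations and Questions}

Abramovich, Cadman and Wise \cite{ACW} proved that the two theories agree in genus zero when $r$ is large and divisible. An example of Maulik \cite[Section 1.7]{ACW} shows that they differ in genus one. The relation in higher genus was found by Tseng and You, building on \cite{JPPZ}. We quote it in the stronger form due to Fan, Wu and You.

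\begin{theorem}[{\cite[Theorem 1.5]{TY}, \cite[Section 3]{FWY}}]\label{thm-TY}
Let $\vec k$ be a vector of nonzero integers with sum $D\cdot d$, of which $m_-$ are negative. There is a polynomial $P_{g,\vec k,n,d}(s)$ with coefficients in $A_*(\bM_{g,m,n,d})$ such that
\[
P_{g,\vec k,n,d}(s)=s^{m_-}\Orb^s_{g,\vec k,n,d}\quad\text{for all sufficiently large }s.
\]
If $m_-=0$, then $P_{g,\vec k,n,d}(0)=\Rel_{g,\vec k,n,d}$.
\end{theorem}

For $m_->0$ the last equality defines the relative cycle with negative contact orders. The dependence on $s$ comes from sums over the weightings modulo $s$ of finitely many graphs. Hence the meaning of ``sufficiently large'' depends only on the discrete data and on the degrees of the effective splittings of $d$.

The degree of $P$ is at most $\max(0,2g-1)$, and its higher coefficients are determined by relative invariants together with absolute invariants of $D$ \cite{TYpoly}. The comparison has been extended to orbifold pairs \cite{CDW1,TYsnc}. Crumplin \cite{Crumplin} relates the powers of $s$ to components of the moduli space, and Wang \cite{Wang} compares root stacks with punctured maps in genus one.

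To recover a relative cycle of positive genus from Theorem \ref{thm-TY} one needs several root stacks, and their orders must grow with the contact orders. A fixed root stack records a contact order only modulo $r$. This leaves two questions.

\begin{question}\label{q1}
Can the whole relative theory be recovered from $X_{D,r}$ for one $r$, chosen independently of the genus, degree and contact orders? If so, for which $r$?
\end{question}

\begin{question}\label{q2}
Is any information lost in passing from the polynomials to their constant terms?
\end{question}

\subsection{Root Stacks of Fixed Order}

Fix a very ample divisor $H$ on $X$ such that $H-D$ is nef. A \emph{decorated graph} $\Gamma$ of type $(g,m,n,d)$ for $X_{D,r}$ consists of:
\begin{itemize}
\item a connected stable graph of total genus $g$ and total degree $d$, with $m+n$ numbered legs and finitely many extra legs;
\item an age in $\frac1r\mathbb Z/\mathbb Z$ on each half-edge, such that the two ages on an edge are opposite, the first $m$ legs are twisted, and the next $n$ legs are untwisted;
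\item a monomial in $\psi$, $\ev^*H$ and $\ev^*D$ on each half-edge.
\end{itemize}
Take the orbifold cycle at each vertex and cap it with the monomials. Glue along the edges, using the diagonal of $D$ for a twisted edge and the diagonal of $X$ otherwise. Then forget the extra legs. The result is the \emph{tautological cycle}
\[
[\Gamma]_r\in A_*(\bM_{g,m,n,d}).
\]
By the splitting axiom it is, up to a positive factor, the pushforward of a decorated boundary class capped with the virtual class of a space of genus $g$, degree $d$ maps to $X_{D,r}$.

The main theorem answers Question \ref{q1}.

\begin{theorem}\label{thm-main}
Fix any integer $r\geq2$. For all $g$, $n$, $d$ and every vector $\vec k$ of nonzero integers with sum $D\cdot d$, we have
\begin{equation}\label{eq-main}
\Rel_{g,\vec k,n,d}=\sum_\Gamma c_\Gamma\,[\Gamma]_r,
\end{equation}
a finite sum over decorated graphs of type $(g,m,n,d)$. Every other coefficient of $P_{g,\vec k,n,d}(s)$ has an expression of the same form. The rational numbers $c_\Gamma$ are universal: they depend on $(X,D)$ only through $\dim X$ and the finite set of effective splittings of $d$, with their degrees against $H$ and $D$.
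\end{theorem}

For positive contact orders the $c_\Gamma$ come from a finite recursion that does not use Theorem \ref{thm-TY}.

\begin{corollary}\label{cor-numbers}
Fix $r\geq2$. Every relative descendant invariant of $(X,D)$ is a polynomial in the descendant invariants of $X_{D,r}$. The polynomial depends only on the numerical data above and on the cohomology of $X$ and $D$, with its products, integrals, restriction map and class $H$. In particular, the square root stack determines the relative theory in all genera.
\end{corollary}

The range $r\geq2$ is optimal.

\begin{example}\label{ex-one}
Let $X=E\times E'$ be a product of elliptic curves, $D=E\times\{\mathrm{pt}\}$ and $d=[D]$. The holomorphic two-form makes the virtual classes of $X=X_{D,1}$ vanish in all nonzero degrees \cite{KL}. So $[\Gamma]_1=0$ for every $\Gamma$ of degree $d$. On the other hand, the genus one invariant of degree $d$ without insertions is additive under degeneration of the second factor. It equals $2$ for $E\times\mathbb P^1$, hence $1$ for $(E\times\mathbb P^1,E)$, hence $-1$ for $(X,D)$. Thus (\ref{eq-main}) is impossible for $r=1$.
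\end{example}

We say that a collection of cycles \emph{generates} another if the second is obtained from the first by universal formulas built from tautological classes, gluing and forgetting markings. Definition \ref{def-generate} makes this precise. The next theorem answers Question \ref{q2}.

\begin{theorem}\label{thm-equiv}
For every $r\geq2$, each of the following collections generates the other two:
\begin{enumerate}
\item[(a)] the orbifold cycles of $X_{D,r}$;
\item[(b)] the relative cycles of $(X,D)$ with at most one negative contact order;
\item[(c)] the absolute cycles of $X$ together with those of $D$.
\end{enumerate}
In particular, the constant terms of the polynomials in Theorem \ref{thm-TY} generate all their coefficients.
\end{theorem}

\begin{example}
The negative contact order in (b) is needed. Take Maulik's pair $(E\times\mathbb P^1,E\times\{0,\infty\})$ and $d=[E]$. By \cite[Section 1.7]{ACW}, the cycles $\Rel_{1,\emptyset,0,d}$ and $\Orb^r_{1,\emptyset,0,d}$ on $\bM_{1,0,0,d}=\mathbb P^1$ have degrees $0$ and $2r$. So the first vanishes, and so do its flat pullbacks $\Rel_{1,\emptyset,n,d}$. The class $d$ is indecomposable and is not represented by a genus zero map. Hence every class of genus one and degree $d$ generated by relative cycles with positive contact orders is zero.
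\end{example}

\subsection{Invariants of the Divisor}\label{sec-intro-divisor}

Both theorems rest on a closed formula for the cycle $[\Mb_{g,n,d}(D)]^{\vir}\in A_*(\bM_{g,n,0,d})$. Here we sum over the curve classes of $D$ with image $d$.

Suppose that $d$ is effective and nonzero, and put $h=H\cdot d$. Let $\Delta_S$ be the divisor class of curves with a contracted rational tail carrying exactly the markings in $S$. On $\Mb_{g,i,d}(X)$ put
\[
\xi_i=\ev_i^*H-\sum_{j<i}\Delta_{\{j,i\}}.
\]
Pull these classes back to $\Mb_{g,h,d}(X)$ by forgetting the later markings, and let $\xi=\xi_1\cdots\xi_h$. Choose
\[
l\geq 3g+(\dim X+2)(h+2),\qquad\text{and put}\qquad n'=n+lh,\quad\lambda=(h!)^l.
\]
Divide the last $lh$ of $n'$ markings into $l$ blocks of size $h$. Let $\Xi$ be the product of the pullbacks of $\xi$ under the $l$ maps that forget all markings outside one block.

For $d=0$, put instead $n'=n+1$ and $\lambda=2g-2+n>0$, and let $\Xi=\psi_{n+1}$. In both cases $\Xi$ is a class on $\Mb_{g,n',d}(X)$, which we pull back to spaces with more markings.

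\begin{theorem}\label{thm-divisor}
Let $r\geq2$. Choose $k_1,\ldots,k_{n'}\in\{1,\ldots,r-1\}$ and an integer $\rho$ with
\begin{equation}\label{eq-rho}
(r-1)(\rho-g+1)=|\vec k|+g-1-D\cdot d.
\end{equation}
Let $p$ forget all but the first $n$ markings. Then
\begin{equation}\label{eq-divisor}
p_*\left(\Xi\cap\Orb^r_{g,(\vec k,1^\rho),0,d}\right)
=\lambda\,(-1)^\rho\rho!\;r^{g-1-\rho}\,(r-1)^g\;[\Mb_{g,n,d}(D)]^{\vir}.
\end{equation}
\end{theorem}

Equation (\ref{eq-rho}) can be solved for any choice of $k_1,\ldots,k_{n'-1}$, since $k_{n'}$ runs through all residues modulo $r-1$. Its right side is positive, so $\rho\geq g$. For example, (\ref{eq-divisor}) writes each invariant of a quintic threefold, in any genus, as one integral over a space of maps to the square root stack of $\mathbb P^4$ along the quintic.

\subsection{Simple Normal Crossings Divisors}

Let $W$ be a smooth projective variety with a simple normal crossings divisor $W_1+\cdots+W_N$. Write $W_I=\bigcap_{i\in I}W_i$ for the strata, with $W_\emptyset=W$. Let $W[\vec r]$ be the stack obtained by taking an $r_i$-th root along each $W_i$.

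\begin{theorem}\label{thm-snc}
If all $r_i\geq2$, then the orbifold cycles of $W[\vec r]$ and the absolute cycles of all strata $W_I$ generate each other.
\end{theorem}

Maulik and Ranganathan \cite{MR} proved that the logarithmic invariants of a simple normal crossings pair are determined by the absolute invariants of its strata; see also \cite[Theorem 35]{Ranganathan}. This has the following consequence.

\begin{corollary}\label{cor-log}
Assume that each map $H_2(W_I,\mathbb Z)\to H_2(W,\mathbb Z)$ is injective on torsion. Then the descendant invariants of $W[2,\ldots,2]$, together with the classical cohomology of the strata, determine the logarithmic Gromov--Witten invariants of $(W,\sum W_i)$ in all genera.
\end{corollary}

The assumption only serves to exclude curve classes that no insertion can tell apart. In genus zero, Battistella, Nabijou and Ranganathan \cite{BNR} equate logarithmic and orbifold invariants, using large roots on a blowup that depends on the numerical data. Corollary \ref{cor-log} is a reconstruction rather than an equality, but it holds in every genus and uses one stack and no blowup.

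\subsection{Further Discussions}

The passage from (c) to the other theories is known for invariants. Maulik and Pandharipande \cite{MP} showed that $X$ and $D$ determine $(X,D)$, and \cite{TY16,CDW2} show that they determine $X_{D,r}$. Sections \ref{sec-degeneration} and \ref{sec-local} adapt those methods to cycles. They use the degeneration of \cite{TY}, a triangularity argument modelled on \cite{MP}, the tangency classes of Gathmann \cite{Gathmann}, and the localization of \cite{JPPZ}.

The new ingredient is Theorem \ref{thm-divisor}, which goes in the opposite direction. One expects $X_{D,r}$ to behave like $X$ together with $r-1$ copies of $D$, as in Iritani's genus zero decomposition theorem for blowups \cite{Iritani}. Our proof is direct and does not use such a decomposition. The idea of marking a curve at its hyperplane sections comes from \cite{FP}.

The price for a small root order is a large number of extra markings. We do not have a closed formula for the coefficients $c_\Gamma$.

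\subsection{Plan of the Paper}

Section \ref{sec-degeneration} shows that the relative and orbifold theories generate each other once the theory of $D$ is given. It uses a statement about a local model, proved in Section \ref{sec-local}. Section \ref{sec-divisor} proves Theorem \ref{thm-divisor}. Section \ref{sec-proofs} deduces the other results.

\section{Degeneration}\label{sec-degeneration}

\subsection{Cycles and Operations}

To cover Theorem \ref{thm-snc} at the same time, we enlarge the setting. Fix $(W,\sum W_i)$ as above and a very ample $H$ with every $H-W_i$ nef. In Sections \ref{sec-degeneration}--\ref{sec-divisor}, $X$ is a multi-root stack of a stratum $W_J$ along some of the $W_j$ with $j\notin J$. The divisor $D\subset X$ is the preimage of one further $W_i$, with $i\notin J$, along which no root was taken. Thus $L=\cO_X(D)$ is pulled back from $W$. A reader interested only in smooth pairs may take $N=1$ and $X=W$.

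Degrees are measured in $H_2(W,\mathbb Z)$: a moduli space of degree $d$ is the union over all classes with image $d$. A \emph{sector} of a multi-root stack is the part of its rigidified inertia stack with given ages along the rooted divisors. Its coarse space is a stratum. Each marking has a sector of $X$ or $D$, which we omit from the notation. Markings that we add are given the untwisted one. Unless stated otherwise, ``age'' refers to the root along $D$.

A \emph{type} $\tau$ consists of a genus, a degree and a finite set of markings, each labelled by a subset $I\subset\{1,\ldots,N\}$. Let $\bM_\tau$ be the space of stable maps to $W$ sending each marking into its stratum $W_I$. Every virtual class below is pushed forward to some $\bM_\tau$, each marking being labelled by the coarse space of its sector. Let $\GW(Z)$ denote the resulting collection of cycles for a multi-root stack $Z$. Let $\GW(X,D)$ denote the collection of relative cycles with positive contact orders.

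We use three operations on the groups $A_*(\bM_\tau)$:
\begin{enumerate}
\item[(O1)] cap with $\psi$, $\ev^*H$ or $\ev^*W_i$ at a marking, or with some $\Delta_S$;
\item[(O2)] push forward along the map that forgets a marking;
\item[(O3)] glue two markings with the same label $I$, on one curve or on two, by Gysin pullback along the diagonal of $W_I$ followed by pushforward.
\end{enumerate}
In genus zero and degree zero with three markings, $\bM_\tau$ is a stratum. We call its fundamental class a \emph{constant}. By gluing a constant and forgetting a marking, we can change a label by Gysin pullback or by pushforward.

\begin{definition}\label{def-generate}
A class is \emph{generated} by a collection $\mathcal A$ if it is a universal finite linear combination of classes obtained from $\mathcal A$ and the constants by (O1)--(O3). Universal means that the combination depends only on the discrete data, the root orders, $\dim W$, and the effective splittings of the degree with their intersection numbers against $H$ and the $W_i$. We write $\mathcal A\sim\mathcal B$ if each collection generates the other.
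\end{definition}

The gluing formulas of orbifold theory use the diagonal of a sector $\Sigma$, whereas (O3) uses that of its coarse space $W_I$. The map $\Sigma\to W_I$ is flat, proper and generically a gerbe. So the class of $\Sigma\times_{W_I}\Sigma$ in the smooth stack $\Sigma\times\Sigma$ is a positive multiple of the pushforward of the diagonal. The two gluings therefore agree up to a positive universal factor.

\begin{conv}
Some spaces below have genus zero, degree zero in $W$, and only one or two markings. We push their classes to the stratum containing the markings, and view the result as a three-pointed class by adding dummy markings with empty label. Dummy markings are forgotten after gluing, which contracts the piece.
\end{conv}

Say that $\mathcal A$ \emph{splits} if the cap product of any of its cycles with any $\Delta_S$ is a universal combination of gluings of two of its cycles. The collections $\GW(Z)$ split, by the splitting axiom \cite[Section 5.3]{AGV}.

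\begin{lemma}\label{lem-normal}
Suppose that $\mathcal A$ splits. Then every class generated by $\mathcal A$ is a universal combination of classes of the following form: cap cycles of $\mathcal A$ and constants with monomials in $\psi$, $\ev^*H$ and $\ev^*W_i$, glue them along a graph, and forget some legs. The descendant integrals of such a class are polynomials in those of $\mathcal A$.
\end{lemma}

\begin{proof}
The span of these classes is closed under (O2). It is closed under (O3) because gluing commutes with forgetting other markings. For (O1), use the projection formula. Under the map forgetting a marking $q$, the class $\psi_i$ pulls back to $\psi_i-\Delta_{\{i,q\}}$, and $\Delta_S$ pulls back to $\Delta_S+\Delta_{S\cup\{q\}}$. Under gluing, $\Delta_S$ pulls back to zero, to some $\Delta_{S'}$ at a vertex, or to $-\psi-\psi'$ at an edge. A class $\Delta_{S'}$ at a vertex is removed by splitting that vertex.

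For the last statement, absorb the $\psi$ classes of the integrand by (O1). Then apply the K\"unneth decomposition to the diagonal at each edge.
\end{proof}

\subsection{The Degeneration Formula}

Fix $r\geq1$. Let $Y=\mathbb P_D(L\oplus\cO)$, with sections $D_0$ and $D_\infty$ whose normal bundles are $L$ and $L^{-1}$. Blow up $D\times0$ in $X\times\mathbb A^1$, and take the $r$-th root along the strict transform of $D\times\mathbb A^1$. This degenerates $X_{D,r}$ to $X\cup Y_{D_0,r}$, glued along $D=D_\infty$.

For $k\geq1$, a \emph{marking of order $k$} is a marking of age $k/r$ modulo $\mathbb Z$ with the insertion $\bar\psi^{\lceil k/r\rceil-1}$. Here $\bar\psi$ is the cotangent class of the coarse domain curve. If $r\mid k$, we also require the marking to lie on $D$, by Gysin pullback. Let $O_{g,\vec k,n,d}$ be the cycle of $X_{D,r}$ with markings of orders $\vec k$ and $n$ interior markings. It is generated by $\GW(X_{D,r})$, and it equals $\Orb^r_{g,\vec k,n,d}$ if all $k_i<r$.

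Make the same definition for connected relative maps to $(Y_{D_0,r},D_\infty)$, with $D_0$ in place of $D$. We call the resulting cycles \emph{caps}. The insertions extend over the degeneration, using the strict transform of $D\times\mathbb A^1$. The degeneration formula for virtual classes \cite{Li,AF} gives
\begin{equation}\label{eq-degeneration}
O_{g,\vec k,n,d}=\sum_\Gamma w_\Gamma\,\mathrm{glue}_\Gamma\Big(\prod_{X\text{-vertices }v}\Rel_v\times\prod_{Y\text{-vertices }v}\mathrm{Cap}_v\Big).
\end{equation}
The sum is over finitely many connected bipartite graphs of genus $g$ and degree $d$. Each edge has a positive contact order and a sector. The markings of orders $k_i$ lie on $Y$-vertices. The weights $w_\Gamma$ are positive and universal.

\begin{proposition}\label{prop-caps}
For every $r\geq1$, all caps are generated by $\GW(D)$.
\end{proposition}

We prove this in Section \ref{sec-local}. Two special caps control the leading term of (\ref{eq-degeneration}).

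\begin{lemma}\label{lem-fibre-caps}
Consider a cap of genus zero and degree zero in $W$ with exactly one relative marking, of contact order $\mu$.
\begin{enumerate}
\item[(a)] If there is no other marking, the cap vanishes unless $\mu=r$ and the sector is untwisted. In that case it is a positive multiple of the fundamental class of the stratum.
\item[(b)] If there is just one other marking, of order $k$ and in the inverse sector, the cap vanishes for $\mu>k$. For $\mu=k$ it is a positive multiple of the fundamental class of the stratum.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), the moduli space is empty unless $r\mid\mu$ and the sector is untwisted. In case (b), it is empty unless $\mu\equiv k\pmod r$. The logarithmic tangent bundle along the fibres of $(Y_{D_0,r},D_\infty)$ has degree $\mu/r$ on the curve. So the virtual dimension exceeds that of the stratum by $\mu/r-1$ in case (a), and by $\lfloor\mu/r\rfloor$ in case (b). A marking of order $k$ imposes $\lfloor k/r\rfloor$ conditions. The vanishing statements follow by dimension. In the remaining cases the cap is a multiple of the fundamental class, and we compute the multiple over a general point of the stratum.

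In case (b), the vanishing order along $D_0$ at the marking is congruent to $k$ modulo $r$, or infinite. To require that it be at least $k$, we set successive leading coefficients of the root section equal to zero. They are sections of line bundles with classes $(\ev^*D_0+b\bar\psi)/r$, for $0\leq b<k$ and $b\equiv k\pmod r$. On a fibre, $\ev^*D_0$ vanishes once the marking lies on $D_0$. So the product of these classes is a positive multiple of our insertion.

Let $f$ be a map in the common zero locus in case (b), or any map in case (a). Remove a connected component of $f^{-1}(D_0)$ from the domain, which is a tree. Each remaining branch covers the whole fibre of the expanded target, so it contains the relative marking. Hence there is only one branch, and by stability the removed component is a smooth point. The condition on vanishing orders now shows that $f^{-1}(D_0)$ is a single point. Each preimage of $D_\infty$ on the component through this point also leads to the relative marking, so there is only one. By stability, $f$ is the cover $z\mapsto z^\mu$ of the unexpanded fibre.

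This cover exists and is unobstructed. The multiple is therefore a sum of positive local multiplicities.
\end{proof}

\subsection{Inverting the Formula}

\begin{proposition}\label{prop-invert}
For every $r\geq1$,
\[
\GW(X_{D,r})\cup\GW(D)\ \sim\ \GW(X,D)\cup\GW(D).
\]
\end{proposition}

\begin{proof}
The right side generates the left by (\ref{eq-degeneration}) and Proposition \ref{prop-caps}.

For the converse, let $\vec k\in\mathbb Z_{>0}^m$ be such that $u=(D\cdot d-|\vec k|)/r$ is a nonnegative integer. Let $G_{g,\vec k,n,d}$ be obtained from $\Rel_{g,(\vec k,r^u),n,d}$ by forgetting the $u$ added markings of contact order $r$. Every relative cycle occurs in this way, with $u=0$. We show that the left side generates $G_{g,\vec k,n,d}$, by lexicographic induction on
\[
(H\cdot d,\ g,\ n,\ m,\ |\vec k|)\in\mathbb Z_{\geq0}^5.
\]

Consider a term of (\ref{eq-degeneration}). An $X$-vertex whose genus and degree are not $(g,d)$ carries a relative cycle of lower order. So we only need to treat graphs with an $X$-vertex $v$ of genus $g$ and degree $d$. Such a graph is a tree, and its other vertices have genus zero and degree zero. An $X$-vertex of degree zero has no edges. Hence $v$ is the only $X$-vertex, and each $Y$-vertex has exactly one edge.

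If an interior marking lies on a $Y$-vertex, then $\Rel_v$ has lower order. Otherwise let $m'\leq m$ be the number of $Y$-vertices that carry markings, and let $\vec k'$ list the contact orders of their edges. By Lemma \ref{lem-fibre-caps}(a), the term vanishes unless all other edges have contact order $r$, and the effect of their caps is to forget them. So the term is built from caps and $G_{g,\vec k',n,d}$.

If $m'<m$, this cycle has lower order. If $m'=m$, Lemma \ref{lem-fibre-caps}(b) shows that the term vanishes unless $k_i'\leq k_i$ for all $i$. Then either $|\vec k'|<|\vec k|$, or $\vec k'=\vec k$ and the term is a positive multiple of $G_{g,\vec k,n,d}$. The last case occurs. Therefore
\[
O_{g,\vec k,n,d}=c\,G_{g,\vec k,n,d}+(\text{terms built from caps and cycles of lower order})
\]
with $c>0$, and we solve for $G_{g,\vec k,n,d}$.
\end{proof}

\section{Local Model}\label{sec-local}

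\subsection{Maps to the Root Gerbe}\label{sec-gerbe}

Let $\cD_r\to D$ be the gerbe of $r$-th roots of $L$. It is the reduced preimage of $D$ in $X_{D,r}$, and of $D_0$ in $Y_{D_0,r}$. We write $\cL$ for $\cO(\cD_r)$ and for its pullback to curves, and $\pi$ for the projection of a universal curve.

Let $\mathfrak P$ be the Artin stack of marked twisted prestable curves with a line bundle on the coarse curve. Let $\mathfrak P^{1/r}$ parametrize in addition an $r$-th root with prescribed ages at the markings. The root lives on a further twisting of the curve, whose added stabilizers act faithfully on it. Both stacks are smooth, and smooth curves are dense in them. The map $\mathfrak P^{1/r}\to\mathfrak P$ is proper, quasi-finite and flat. We have
\begin{equation}\label{eq-cartesian}
\Mb(\cD_r)=\Mb(D)\times_{\mathfrak P}\mathfrak P^{1/r}.
\end{equation}
Since $\cD_r\to D$ is \'etale, the virtual class of $\Mb(\cD_r)$ is the flat pullback of that of $\Mb(D)$. See \cite{AJT} and \cite[Section 1]{JPPZ}.

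\begin{lemma}\label{lem-chern}
For all $r\geq1$ and $i\geq0$, the pushforward of $c_i(-R\pi_*\cL)\cap[\Mb(\cD_r)]^{\vir}$ is generated by $\GW(D)$.
\end{lemma}

\begin{proof}
Let $\mathfrak P_0^{1/r}\to\mathfrak P_0$ be the same construction starting from untwisted curves. Passing to the coarse curve gives a flat map $\mathfrak P\to\mathfrak P_0$. The map $\mathfrak P^{1/r}\to\mathfrak P\times_{\mathfrak P_0}\mathfrak P_0^{1/r}$ is proper, and it is an isomorphism over the dense locus of smooth curves. The complex $R\pi_*\cL$ is pulled back along it. So by (\ref{eq-cartesian}) our class is $\Omega\cap[\Mb(D)]^{\vir}$, where $\Omega$ is the pushforward of $c_i(-R\pi_*\cL)$ to $\mathfrak P_0$.

Chiodo's formula \cite{Chiodo}, in the form of \cite[Section 2]{JPPZ}, holds for every $r$. It writes $\Omega$ as a universal sum of boundary strata, decorated by $\psi$ and $c_1(L)$ at half-edges and by classes $\eta_{a,b}=\pi_*(c_1(\omega_{\log})^ac_1(L)^b)$ at vertices. The splitting axiom turns strata into gluings of cycles of $D$. A factor $\eta_{a,b}$ is obtained by adding a marking, inserting $\psi^a\ev^*c_1(L)^b$ there, and forgetting it. Under this forgetful map the other $\eta$ classes pull back to $\eta$ classes, up to monomials at the new marking. We conclude by induction on the number of such factors.
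\end{proof}

\subsection{The Virtual Localization Formula}

Let $\mathbb C^*$ scale the fibres of $Y\to D$, with equivariant parameter $t$. After passing to a finite cover of the torus, it acts on $Y_{D_0,r}$. We apply relative virtual localization \cite{GP,GV} to $(Y_{D_0,r},D_\infty)$, allowing disconnected domains. The formula is written out for large $r$ in \cite[Section 3]{JPPZ} and \cite[Section 3.2]{TY}. We need only its shape, which is the same for all $r$.

A fixed map consists of stable maps to $\cD_r$ (\emph{stable vertices}), totally ramified covers of fibres (\emph{edges}), and, if the target expands, one possibly disconnected map to rubber. An end of an edge over $\cD_r$ that is not on a stable vertex is an unmarked point, a marking, or a node between two edges. The virtual class of a fixed locus is obtained by gluing those of the pieces.

The part of the obstruction theory coming from $T_D$ has weight zero, and the logarithmic tangent bundle along the fibres is $\cL$. Up to a nonzero universal number, the inverse Euler class of the virtual normal bundle is therefore the product of:
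\begin{itemize}
\item a factor $\sum_i(t/r)^{-\chi(\cL)-i}c_i(-R\pi_*\cL)$ for each stable vertex;
\item for the edges and their ends, universal Laurent series in $t^{-1}$, whose coefficients are polynomials in $c_1(L)$ and in cotangent classes on stable vertices;
\item a factor $1/(-t-\psi_\infty)$ if the target expands, where $\psi_\infty$ is the cotangent class of the rubber target along the divisor where it is attached.
\end{itemize}

\subsection{Rubber Cycles}

A \emph{rubber datum} $\Lambda$ lists the genus, degree and markings of each connected component of a rubber map. It includes the contact orders $\vec\nu$ along the zero divisor and $\vec\mu$ along the infinity divisor. If $d$ is the total degree, then $|\vec\nu|=|\vec\mu|+D\cdot d$. Let $R^a_\Lambda$ be the pushforward of $\psi_\infty^a$ capped with the rubber virtual class, to the product of the spaces $\bM_\tau$ of the components.

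\begin{lemma}\label{lem-rubber}
Each $R^a_\Lambda$ is a universal sum of exterior products of classes generated by $\GW(D)$.
\end{lemma}

\begin{proof}
Let $e(\Lambda)=\sum_v(2g_v-2+n_v)$, where $v$ runs over the components and $n_v$ counts all markings on $v$. A component of degree zero in $W$ contributes a nonnegative amount, so $e(\Lambda)\geq-2H\cdot d$. We may therefore use lexicographic induction on $(H\cdot d,e(\Lambda))$.

Choose $s>|\vec\mu|+H\cdot d$. Consider maps to $(Y_{D_0,s},D_\infty)$ with datum $\Lambda$, where each contact order $\nu_i$ is replaced by the age $\nu_i/s$. The equivariant pushforward of the virtual class to the product of the $\bM_\tau$ is a polynomial in $t$.

On a fixed locus with rubber degree $d_\infty$, the edge degrees add up to $|\vec\mu|+D\cdot d_\infty$. This is less than $s$, because $H-D$ is nef. Consider an end of an edge over $\cD_s$ that is not on a stable vertex. If it were unmarked or an interior marking, then $s$ would divide the degree of the edge. If it were a node between two edges, then $s$ would divide the sum of their degrees. So it is a marking of age $\nu_i/s$, and the edge has degree $\nu_i$.

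It follows that exactly one fixed locus has an expanded target and no stable vertex, and its rubber datum is $\Lambda$. Its edges have no moving part: on an edge of degree less than $s$, the cohomology of $\cL$ is spanned by the tautological section. So its contribution is a nonzero multiple of
\[
\sum_{a\geq0}(-t)^{-a-1}R^a_\Lambda.
\]
Any other fixed locus with rubber has a stable vertex. Its rubber either has smaller degree, or has the same degree and a smaller value of $e$. By induction and Lemma \ref{lem-chern}, the coefficients of all other contributions have the required form. The coefficient of $t^{-a-1}$ in the total is zero, which proves the claim for $R^a_\Lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-caps}}

Compute a cap by localization. Each marking of order $k$ lies over $\cD_r$. Its insertion restricts to a polynomial in $t$, $c_1(L)$ and cotangent classes on stable vertices. Under pushforward to $\bM_\tau$ the edges are contracted, and an edge with an unmarked end causes a marking to be forgotten. So each contribution is obtained by (O1)--(O3) from constants and the classes of Lemmas \ref{lem-chern} and \ref{lem-rubber}. The cap is the coefficient of $t^0$ in the sum. \qed

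\section{Gromov--Witten Theory of the Divisor}\label{sec-divisor}

We prove Theorem \ref{thm-divisor} in the setting of Section \ref{sec-degeneration}. The class $\Xi$ is pulled back from the space of maps to $W$, and $\dim W$ replaces $\dim X$ in the bound on $l$.

Let $\mathcal M$ be the space of maps to $X_{D,r}$ that defines $\Orb^r_{g,(\vec k,1^\rho),0,d}$, and let $\mathcal M_D\subset\mathcal M$ be the space of maps to $\cD_r$. Equation (\ref{eq-rho}) is equivalent to
\begin{equation}\label{eq-rho2}
|\vec k|+\rho-D\cdot d=r(\rho-g+1).
\end{equation}
By Riemann--Roch, $-R\pi_*\cL$ has rank $\rho$. Let
\[
U=\{H^0(\cC,\cL)=0\}\subset\mathcal M.
\]
This is an open substack. The tautological section of $\cL$ vanishes identically on the universal curve over $U$. So $U$ is also an open substack of $\mathcal M_D$.

\subsection{Forcing Curves into the Divisor}

\begin{lemma}\label{lem-force}
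In $A_*(\mathcal M)$ we have
\[
\Xi\cap[\mathcal M]^{\vir}=\Xi\cdot c_\rho(-R\pi_*\cL)\cap[\mathcal M_D]^{\vir}.
\]
\end{lemma}

\begin{proof}
The normal bundle of $\cD_r$ is $\cL$. So on $U$ the two obstruction theories differ by the rank $\rho$ vector bundle $R^1\pi_*\cL$, and the two virtual classes differ by its top Chern class. It is therefore enough to refine $\Xi$ to a bivariant class supported on a closed subset of $\mathcal M$ contained in $U$.

Let $\sigma\in H^0(\cC,\cL)$. Then $\sigma^r$ is a section of $L$ on the coarse curve. It vanishes at every marking, since all ages are nonzero. If $d=0$, then $L$ is trivial on the curve, so $\sigma=0$ and $U=\mathcal M$. From now on assume $d\neq0$, and put $w=\dim W$ and $B_i=\Mb_{g,i,d}(W)$.

\emph{Step 1: refining $\xi$.} Let $H'\in|H|$ have equation $z$. We construct closed substacks $Z_i\subset B_i$ on which $\ev_j^*z=0$ for all $j\leq i$, starting from $Z_0=B_0$. The map $B_i\to B_{i-1}$ is the universal curve, with disjoint sections $\Delta_{\{j,i\}}$. Over $Z_{i-1}$, the section $\ev_i^*z$ vanishes along each of them. So it gives a section of a line bundle of class $\xi_i$, and we let $Z_i$ be its zero scheme. Composing these localized Chern classes refines $\xi$ to a class supported on $Z_h$.

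Call $H'$ \emph{transverse} to an unmarked stable map $f_0:C_0\to W$ if $f_0^{-1}(H')$ consists of $h$ reduced points. In that case, induction on $i$ shows that the points of $Z_i$ over $f_0$ are the choices of $i$ distinct points of $f_0^{-1}(H')$. In particular, on $Z_h$ every point of $f_0^{-1}(H')$ is marked.

\emph{Step 2: choosing the hyperplanes.} Put $b=3g+(w+2)(h+1)$. We claim that $\dim B_0\leq b$. Given $f_0$, choose $w+2$ general sections of $H$. They define a finite map $W\to\mathbb P^{w+1}$. On maps near $f_0$ they cut out $(w+2)h$ distinct smooth points, which make the domain stable. The pointed curve and $w+1$ scalars determine the map up to finitely many choices. So $\dim B_0\leq3g-3+(w+2)h+w+1\leq b$.

For each $f_0$, the divisors not transverse to it form a proper closed subset of $|H|$. Hence the tuples of $b+1$ divisors that all fail to be transverse to some common $f_0$ form a set of dimension at most
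\[
b+(b+1)(\dim|H|-1)<(b+1)\dim|H|.
\]
Choose $H_1,\ldots,H_l\in|H|$ general. Then every $f_0$ is transverse to at least $l-b\geq w+2$ of them. Moreover, no point of $W$ lies on more than $w$ of them.

\emph{Step 3: the support.} Use $H_a$ to refine the factor of $\Xi$ belonging to the $a$-th block. Take a point of $\mathcal M$ in the resulting support. Let $f_0:C_0\to W$ be obtained by forgetting all markings and stabilizing, and let $\sigma\in H^0(\cC,\cL)$. Stabilization contracts only rational trees on which $L$ is trivial. So $\sigma^r$ descends to a section of $f_0^*L$, which vanishes at the images of all markings.

Let $C'\subset C_0$ be an irreducible component of $H$-degree $h'>0$. By Steps 1 and 2, the images of the markings include at least $(w+2)h'/w$ distinct points of $C'$. Since $H-D$ is nef,
\[
(w+2)h'/w>h'\geq\deg(f_0^*L|_{C'}).
\]
So $\sigma^r$ vanishes on $C'$. On a maximal connected contracted subcurve, $\sigma^r$ is constant. Such a subcurve meets a noncontracted component, so the constant is zero. Thus $\sigma=0$, and the point lies in $U$.
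\end{proof}

\subsection{An Integral over a Fixed Curve}

Consider $\mathfrak P$ for curves with $n'$ markings. Add $\rho$ markings, by taking the universal curve $\rho$ times and inserting a rational bubble whenever the new point meets a special point. Then choose an $r$-th root $\cL$ of the line bundle, with ages $k_i/r$ at the old markings and $1/r$ at the new ones. This defines a proper flat morphism
\[
\mathfrak Q\to\mathfrak P
\]
of relative dimension $\rho$.

\begin{lemma}\label{lem-integral}
Let $Q$ be the fibre of $\mathfrak Q\to\mathfrak P$ over a smooth curve with coarse space $(C,q_1,\ldots,q_{n'})$ and a line bundle $L$ of degree $D\cdot d$. Then
\[
\int_Qc_\rho(-R\pi_*\cL)=(-1)^\rho\rho!\;r^{g-1-\rho}(r-1)^g.
\]
\end{lemma}

\begin{proof}
The $r$-th power of a section of $\cL$ gives a section of $L$ vanishing at all $q_i$. Since $n'>D\cdot d$, it is zero. So $B=R^1\pi_*\cL$ is a vector bundle of rank $\rho$ on $Q$, and we must compute $\int_Qc_\rho(B)$.

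For $x\in C^\rho$, put $F_x=\sum_ik_iq_i+\sum_ax_a$. Let $T$ be the stack of pairs $(x,M)$, where $M$ is an $r$-th root of $L(-F_x)$ on $C$. It is a $\mu_r$-gerbe over a finite \'etale cover of $C^\rho$, and has degree $r^{2g-1}$ over $C^\rho$. By (\ref{eq-rho2}), $\deg M=g-1-\rho<0$. So $A=R^1\pi_*M$ is a vector bundle of rank $\rho$ on $T$. Over the open set where all points are distinct, $(Q,B)$ and $(T,A)$ are isomorphic, and this open set is dense in both. We first show that
\begin{equation}\label{eq-compare}
\int_Qc_\rho(B)=\int_Tc_\rho(A).
\end{equation}

\emph{Step 1: a map $A\to B$.} Work on one component of $T$ at a time, and cover it by a normal projective variety $T'$, finite over it. Choose a normal proper birational model $Q'\to T'$ that maps to $Q$ and is an isomorphism over the open set above. Let $\cC\to Q'$ be the universal twisted curve, and $c:\cC\to C\times Q'$ the contraction.

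Over the open set there is a natural map $c^*M\to\cL$. Its $r$-th power is the pullback of the inclusion $L(-F_x)\to L$, which is regular everywhere. The stack $\cC$ is normal, being a generically smooth nodal curve over a normal base. So $c^*M\to\cL$ is regular everywhere. It induces a map $\phi:A\to B$ on $Q'$, which is an isomorphism over the open set.

\emph{Step 2: the kernel of $\phi$.} Fix a point of $Q'$ over $(x,M)$, and write $F_x=\sum_{y\in C}f_y\,y$. Let $f_y>0$. A section of $\cL$ near $c^{-1}(y)$ has an $r$-th power that vanishes at a marking in $c^{-1}(y)$. So the section vanishes on all of $c^{-1}(y)$. Conversely, a section on the main component that vanishes over $y$ extends by zero. Thus local sections of $c_*\cL$ at $y$ are the rational sections $\sigma$ of $M$ with $r\operatorname{ord}_y\sigma+f_y>0$. That is,
\[
c_*\cL=M\Big(\sum_{f_y>0}e_y\,y\Big),\qquad e_y=\lceil f_y/r\rceil-1.
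\]
The Leray map $H^1(C,c_*\cL)\to H^1(\cC,\cL)$ is injective. So the kernel of $\phi$ at our point is
\[
K_{x,M}=\ker\Big(H^1(C,M)\to H^1\big(C,M(\textstyle\sum e_yy)\big)\Big).
\]
It depends only on $(x,M)$, and has dimension at most $\sum e_y$.

Stratify $C^\rho$ by the pattern of collisions. If $u\geq1$ moving points lie at $q_i$, this imposes $u$ conditions. Here $f_y=k_i+u\leq ru$, so $e_y\leq u-1$. If $u\geq2$ moving points coincide elsewhere, this imposes $u-1$ conditions. Here $f_y=u\leq r(u-1)$, so $e_y\leq u-2$. At a point with no collision, $e_y=0$. These estimates use $r\geq2$. They show that on a stratum of codimension $\delta>0$,
\[
\dim K_{x,M}\leq\delta-1.
\]

\emph{Step 3: proof of (\ref{eq-compare}).} Let $\cO(1)$ be ample on $T'$, and take $j$ so large that $A(j)$ is globally generated. The preimage in $T'$ of a stratum of codimension $\delta>0$ has dimension at most $\rho-\delta$. At each of its points, a section of $A(j)$ must satisfy at least $\rho-\delta+1$ linear conditions to take its value in $K_{x,M}\otimes\cO(j)$. So a general section $\alpha$ does this nowhere outside the open set.

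Hence $\alpha$ and $\phi(\alpha)$ have the same zero scheme, contained in the open set where $\phi$ is an isomorphism. Their localized Euler classes agree, so
\[
\int_{T'}c_\rho(A(j))=\int_{Q'}c_\rho(B(j)).
\]
Both sides are polynomials in $j$. Setting $j=0$ and dividing by the degree of the cover gives (\ref{eq-compare}).

\emph{Step 4: the integral over $T$.} The rational classes involved are pulled back from $\operatorname{Sym}^\rho C$. We use the formulas of \cite[Chapter VIII]{ACGH}. Let $\eta$ be the point class of $C$, let $\zeta$ be the class of $q+\operatorname{Sym}^{\rho-1}C$, and let $\theta$ be the pullback of the theta class. The universal divisor has class $\rho\eta+\gamma+\zeta$, where $\gamma^2=-2\eta\theta$ and $\eta\gamma=0$. Also $\int\theta^i\zeta^{\rho-i}/i!=\binom gi$ for $i\leq\rho$.

We have $c_1(M)=(g-1-\rho)\eta-(\gamma+\zeta)/r$. Grothendieck--Riemann--Roch gives
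\[
\operatorname{ch}(A)=e^{-\zeta/r}\left(\rho+\theta/r^2\right),
\qquad\text{so}\qquad
c_\rho(A)=\sum_{i=0}^\rho\frac{\theta^i}{r^{2i}\,i!}\left(-\frac\zeta r\right)^{\rho-i}.
\]
The stack $T$ has degree $\rho!\,r^{2g-1}$ over $\operatorname{Sym}^\rho C$. Since $\rho\geq g$,
\[
\int_Tc_\rho(A)=\rho!\,r^{2g-1}\left(-\frac1r\right)^\rho\sum_{i=0}^g\binom gi\left(-\frac1r\right)^i
=(-1)^\rho\rho!\;r^{g-1-\rho}(r-1)^g.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-divisor}}

By Lemma \ref{lem-force}, the left side of (\ref{eq-divisor}) is the pushforward of $\Xi\cdot c_\rho(-R\pi_*\cL)\cap[\mathcal M_D]^{\vir}$. We compute it along
\[
\mathcal M_D\xrightarrow{\ p_1\ }\Mb_{g,n',d}(D)\xrightarrow{\ p_2\ }\Mb_{g,n,d}(D).
\]

Forgetting an untwisted marking gives the universal curve, and the virtual class pulls back along it. Together with (\ref{eq-cartesian}), this shows that $p_1$ is a base change of $\mathfrak Q\to\mathfrak P$, and that $[\mathcal M_D]^{\vir}$ is the flat pullback of $[\Mb_{g,n',d}(D)]^{\vir}$. The degree of $c_\rho(-R\pi_*\cL)$ on the fibres is locally constant on $\mathfrak P$, and smooth curves are dense there. So Lemma \ref{lem-integral} computes this degree on every fibre of $p_1$, and
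\[
p_{1*}\left(c_\rho(-R\pi_*\cL)\cap[\mathcal M_D]^{\vir}\right)=(-1)^\rho\rho!\;r^{g-1-\rho}(r-1)^g\,[\Mb_{g,n',d}(D)]^{\vir}.
\]

The class $\Xi$ is pulled back along $p_1$. It remains to show that
\[
p_{2*}\left(\Xi\cap[\Mb_{g,n',d}(D)]^{\vir}\right)=\lambda\,[\Mb_{g,n,d}(D)]^{\vir}.
\]
For $d=0$ this is the dilaton equation. For $d\neq0$, forget the markings one at a time, starting from the last. When we forget the $i$-th marking of a block, its factor $\xi_i$ has degree $h-i+1$ on the fibres, and all remaining factors are pullbacks. So each block contributes $h!$. \qed

\section{Comparison at a Fixed Root Order}\label{sec-proofs}

For $r\geq2$ the constant in (\ref{eq-divisor}) is nonzero. The class $\Xi$ is a polynomial in the classes of (O1). So $\GW(X_{D,r})$ generates $\GW(D)$. Applying Proposition \ref{prop-invert} with root orders $r$ and $1$, we obtain
\begin{equation}\label{eq-equiv}
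\GW(X_{D,r})\ \sim\ \GW(X,D)\cup\GW(D)\ \sim\ \GW(X)\cup\GW(D)
\end{equation}
for every $r\geq2$. In the next two subsections $X=W$ is a variety and $N=1$.

\subsection{Proof of Theorem \ref{thm-main} and Corollary \ref{cor-numbers}}

By (\ref{eq-equiv}), $\GW(X_{D,r})$ generates the relative cycles with positive contact orders. It also generates $\GW(X_{D,s})$ for every $s$. By Lagrange interpolation, each coefficient of $P_{g,\vec k,n,d}$ is a universal combination of the cycles $\Orb^s_{g,\vec k,n,d}$ for $2g+1$ large values of $s$. So $\GW(X_{D,r})$ generates all these coefficients. Corollary \ref{cor-numbers} now follows from Lemma \ref{lem-normal}.

It remains to show that every class generated by $\GW(X_{D,r})$ lies in the span $\mathcal S$ of the cycles $[\Gamma]_r$, by universal formulas. The proof of Lemma \ref{lem-normal} shows that $\mathcal S$ is closed under (O1), under (O2), and under gluing legs of opposite ages. We must treat the constants, and the gluing of twisted legs of arbitrary ages.

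We name a constant by the strata of its three markings. The constants $(X,X,X)$ and $(X,D,D)$ are nonzero multiples of three-pointed orbifold cycles of degree zero. To obtain $(X,X,D)$, glue two copies of $(X,D,D)$ along a twisted edge and forget a twisted leg. Theorem \ref{thm-divisor} with $(g,n,d)=(0,3,0)$ shows that $(D,D,D)$ lies in $\mathcal S$, and that the three legs may be given any nonzero ages.

Finally, to glue twisted legs of ages $a$ and $b$, insert between them the constant $(D,D,D)$ with ages $-a$, $-b$ and $1/r$, and then forget its third leg. This has the same effect as (O3), and both new edges join opposite ages. \qed

\subsection{Proof of Theorem \ref{thm-equiv}}

By (\ref{eq-equiv}), the collections (a) and (c) generate each other. We have just seen that they generate (b). By (\ref{eq-equiv}) again, it suffices to show that (b) generates $\GW(D)$.

Use the notation of Section \ref{sec-intro-divisor}, and put $\kappa=D\cdot d-g-n'+1$, which is negative. For a large root order $s$, the choices
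\[
\rho=g,\qquad k_1=\cdots=k_{n'-1}=1,\qquad k_{n'}=s+\kappa
\]
satisfy (\ref{eq-rho}). Multiplying (\ref{eq-divisor}) by $s$ gives an identity of polynomials,
\[
p_*\left(\Xi\cap P_{g,(1^{n'-1},\kappa,1^g),0,d}(s)\right)=\lambda\,g!\,(1-s)^g\,[\Mb_{g,n,d}(D)]^{\vir}.
\]
At $s=0$ it expresses $[\Mb_{g,n,d}(D)]^{\vir}$ through a relative cycle with exactly one negative contact order. \qed

\subsection{Proof of Theorem \ref{thm-snc} and Corollary \ref{cor-log}}

Consider a multi-root stack of a stratum $W_J$, with all root orders at least $2$, and let $W_i$ be one of its rooted divisors. Write the stack as $X_{D,r_i}$. Then $X$ and $D$ are multi-root stacks of $W_J$ and $W_{J\cup\{i\}}$, each with one root fewer. By (\ref{eq-equiv}), $\GW(X_{D,r_i})\sim\GW(X)\cup\GW(D)$. Induction on the number of roots gives
\[
\GW(W[\vec r])\ \sim\ \bigcup_I\GW(W_I),
\]
which is Theorem \ref{thm-snc}.

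By Lemma \ref{lem-normal}, the descendant invariants of $W[\vec r]$ determine all sums
\[
\sum_{d'\mapsto d}\Big\langle\prod_i\tau_{a_i}(\gamma_i)\Big\rangle^{W_I}_{g,d'},\qquad\gamma_i\in H^*(W_I),
\]
where $d'\in H_2(W_I,\mathbb Z)$ runs over the finitely many effective classes with image $d$. Apply the divisor equation repeatedly, with arbitrary classes in $H^2(W_I)$. This determines the same sums weighted by any polynomial function of $d'\in H_2(W_I,\mathbb Q)$. Under the assumption of Corollary \ref{cor-log}, the classes $d'$ are distinct in $H_2(W_I,\mathbb Q)$, so interpolation separates them. Thus every descendant invariant of every stratum is determined. The theorem of Maulik and Ranganathan quoted in the introduction completes the proof. \qed

\end{document}
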